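\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teor}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\Jc{\mathrel{\mathscr{J}}}
\def\Lc{\mathrel{\mathscr{L}}}
\def\Rc{\mathrel{\mathscr{R}}}
\def\leR{\leq_{\mathscr{R}}}
\def\leL{\leq_{\mathscr{L}}}
\def\leJ{\leq_{\mathscr{J}}}
\def\nleR{\nleq_{\mathscr{R}}}
\def\nleL{\nleq_{\mathscr{L}}}
\def\si{\sigma}
\def\al{\alpha}
\def\ga{\gamma}
\def\ep{\varepsilon}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\tr}{tr}

\title[Weakly free regular semigroups]{Weakly free regular semigroups subject to relations and to identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliveira proved, first for one generator and then for any set $X$, that one of the regular semigroups weakly generated by $X$ has all the others as homomorphic images. We extend this theorem to generators subject to relations. If $A$ is an unambiguous semigroup whose elements have finitely many factors each, then $A$ weakly generates a regular semigroup $\F(A)$, unique up to isomorphism, to which every homomorphism from $A$ into a regular semigroup extends. Oliveira's theorems are the cases where $A$ is a free semigroup or a free product of trivial semigroups. We also show that they cannot be extended to all semigroups $A$, nor to all e-varieties: we construct an e-variety of regular semigroups with no weakly free object on any nonempty set.
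\end{abstract}

\maketitle

\section{Introduction}

Two elements $s$ and $s'$ of a semigroup are \emph{inverses} of each other if $ss's=s$ and $s'ss'=s'$. We write $V(s)$ for the set of inverses of $s$, and a semigroup is \emph{regular} when none of these sets is empty. Since inverses are seldom unique, a subset of a regular semigroup need not lie in a smallest regular subsemigroup. A regular semigroup $S$ is said to be \emph{weakly generated} by a subset $X$ if the only regular subsemigroup of $S$ containing $X$ is $S$ itself.

This notion has its origin in the study of \emph{e-varieties}, the classes of regular semigroups closed under direct products, regular subsemigroups and homomorphic images \cite{ha,ks}. Yeh \cite{yeh} showed that bifree objects exist on all sets only in e-varieties of locally inverse or of $E$-solid semigroups, and the trifree objects of \cite{ct} reach the locally $E$-solid ones. For the class of all regular semigroups a substitute was found by Oliveira. In \cite{LO23} he constructed a regular semigroup $\F_1$, weakly generated by one element, which maps onto every regular semigroup weakly generated by one element. He had obtained an analogous semigroup $\FI(X)$ for a set $X$ of idempotents in \cite{LO22}. In \cite{LO23b} he obtained the \emph{weakly free} regular semigroup $\F(X)$ on an arbitrary set $X$. As far as we know, these are the most general results of this kind. Each is proved by writing down an infinite presentation and solving its word problem.

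We ask here what happens when the generators are required to satisfy relations. This amounts to replacing the set $X$ with a semigroup $A$. Our first main result (Theorem \ref{main}) states that a weakly free regular semigroup $\F(A)$ over $A$ exists, and is unique, whenever $A$ is unambiguous and each element of $A$ has finitely many factors. These hypotheses are preserved by free products. Besides $\F_1$, $\F(X)$ and $\FI(X)$, the theorem therefore gives weakly free objects for generators of prescribed indices and periods, for any family of finite groups or finite completely simple semigroups, and for any mixture of these.

No presentation of $\F(A)$ has to be guessed. We adjoin inverses freely, one at a time, and prove that both hypotheses survive the whole process. Unambiguous semigroups were introduced by Birget \cite{bi1}, who embedded each of them into a regular semigroup $(A)_{\mathrm{reg}}$ \cite{bi2}, and our rule (R1) below is a case of a rewriting rule of Birget and Margolis \cite{bm}. The relations of $(A)_{\mathrm{reg}}$ make the new inverses reverse products and make certain products zero. Neither can be required in an arbitrary regular semigroup, so that construction does not give the universal property we need.

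One may instead require the whole semigroup to satisfy identities. Part of the motivation given in \cite{LO23b} is the lack of a notion of free object available in every e-variety, and weakly free objects are the natural candidates. Our second main result (Theorem \ref{main2}) is that they do not always exist, even on one generator. The example combines Oliveira's mountains, the device of building a semigroup from the factors of chosen words in order to control its identities (see \cite{pe}), and standard Rees matrix constructions. Apart from elementary semigroup theory, it uses only the existence of an infinite two-generator group of finite exponent \cite{ad}.

Section \ref{sec2} fixes the terminology. In Section \ref{sec3} we study the adjunction of one inverse, and in Section \ref{sec4} we construct $\F(A)$ and prove its universal property. Section \ref{sec5} introduces a set of identities and a family of regular semigroups that satisfy them locally. In Section \ref{sec6} we use this family to prove the nonexistence results.

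\section{Preliminaries}\label{sec2}

Our reference for semigroup theory is \cite{ho}. Mappings are written on the right, and $S^1$ is always obtained from $S$ by adjoining a \emph{new} identity. We call $u$ a \emph{left factor}, a \emph{right factor} or a \emph{factor} of $w$ if $w\leR u$, $w\leL u$ or $w\leJ u$, respectively, that is, if $w$ belongs to $uS^1$, $S^1u$ or $S^1uS^1$.

A semigroup is \emph{unambiguous} if any two left factors of an element are comparable for $\leR$, and any two right factors of an element are comparable for $\leL$. Unlike \cite{bm}, we make no exception for a zero element. For brevity, we call a semigroup \emph{tame} if it is unambiguous and each of its elements has finitely many factors. If $S$ is tame, then so is $S^1$.

The factors of an element of a tame semigroup all survive in a finite Rees quotient. Thus tame semigroups inherit two properties of finite ones. First, they are \emph{stable}: $u\leR v$ and $u\Jc v$ imply $u\Rc v$, and dually. Secondly, $\mathscr{D}=\mathscr{J}$, so an element that is $\mathscr{J}$-related to a regular element is regular.

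The ideals and the \emph{local submonoids} $eSe$ (where $e=e^2$) of a regular semigroup $S$ are regular. If $e$ and $f$ are idempotents, $s\in eSf$ and $s'\in V(s)$, then $fs'e\in V(s)$. The quasi-orders $\leR$ and $\leL$ of a regular subsemigroup are the restrictions of those of the whole semigroup. Hence regular subsemigroups of tame semigroups are tame. We also use Newman's lemma \cite{ne}: for a terminating and locally confluent system of rules, each class of the equivalence generated by the rules has exactly one reduced element.

Let $A$ be a semigroup. An \emph{$A$-semigroup} is a semigroup $S$ with a given homomorphism $A\to S$, and an \emph{$A$-homomorphism} is a homomorphism compatible with the given ones. A regular $A$-semigroup is \emph{weakly generated by $A$} if it is weakly generated by the image of $A$. A member $W$ of an e-variety $\mathbf V$ is \emph{weakly free over $A$ in $\mathbf V$} if it is weakly generated by $A$, and every member of $\mathbf V$ weakly generated by $A$ is the image of $W$ under an $A$-homomorphism. We omit $\mathbf V$ when it is the class of all regular semigroups, and we say \emph{weakly free on $X$} when $A$ is the free semigroup $X^+$.

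\section{The monoid $M[t]$}\label{sec3}

Throughout this section $M$ is a monoid and $b$ is an element of $M$. Let $M[t]$ be the quotient of the free product of $M$ and the free monoid $\{t\}^*$ by the relations
$$btb=b\quad\mbox{ and }\quad tbt=t\,.$$
We first find canonical forms in $M[t]$. We then describe the factors of its elements when $M$ is tame.

\subsection{Reduced words}

An element of the free product is a word $a_0ta_1\cdots ta_m$ with $m\geq 0$ and uniquely determined \emph{entries} $a_i\in M$. Consider the following rules:
\begin{itemize}
\item[(R1)] if $a_{i-1}=cb$ and $a_i=bd$, replace $a_{i-1}ta_i$ with the entry $cbd$;
\item[(R2)] if $0<i<m$ and $a_i=b$, replace $ta_it$ with $t$.
\end{itemize}
The entry $cbd=a_{i-1}d=ca_i$ does not depend on the choice of $c$ or $d$. We say that (R1) \emph{uses} the entries $a_{i-1}$ and $a_i$, and that (R2) uses $a_i$. A word is \emph{reduced} if no rule applies to it.

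\begin{lem}\label{reduced}
Each element of $M[t]$ is represented by a unique reduced word. In particular, $M$ is a submonoid of $M[t]$.
\end{lem}

\begin{proof}
The applications of the rules are exactly the applications of the two defining relations from left to right, and each lowers $m$. So it suffices to check local confluence. Two applications that use no common entry commute. If two applications of (R1) share an entry $a$, they act on a subword $(cb)\,t\,a\,t\,(bd)$ with $a\in bM\cap Mb$, and both results reduce to $cad$. If an application of (R1) and one of (R2) share an entry, that entry is $b$ and the two results are equal.
\end{proof}

We identify the elements of $M[t]$ with the reduced words.

\subsection{Factors}

Assume from now on that $M$ is tame. A reduced word $a_0t\cdots ta_m$ is \emph{trim} if one of the following holds:
$$m=0;\qquad b\nleR a_m;\qquad m\geq 1,\ a_m=1\mbox{ and }a_{m-1}\nleL b\,.$$

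\begin{lem}\label{trim}
There is a finite-to-one mapping $u\mapsto\tilde u$ from $M[t]$ to the set of trim words such that $u\Rc\tilde u$. Moreover, if $\tilde u\in M$ and $u\neq\tilde u$, then $u$ is a reduced word $\tilde u\,t\,c$ with $\tilde u\leL b\leR c$ in $M$.
\end{lem}

\begin{proof}
Let $u=a_0t\cdots ta_m$ be reduced. If $u$ is trim, set $\tilde u=u$. Otherwise $m\geq1$ and $b=a_md$ for some $d\in M$. Then $t=(ta_m)dt$, and so $u$ is $\mathscr R$-related to $u_1=a_0t\cdots a_{m-1}t1$. If $a_{m-1}\nleL b$, then $u_1$ is reduced and trim, and we set $\tilde u=u_1$.

Suppose that $a_{m-1}\leL b$. Then $a_{m-1}tb=a_{m-1}$, so $u$ is $\mathscr R$-related to the reduced word $u_2=a_0t\cdots ta_{m-1}$. If $u_2$ is trim, set $\tilde u=u_2$. If it is not, then $m\geq 2$ and $b\leR a_{m-1}\leL b$, whence $a_{m-1}\Rc b$ by stability. As $u$ is reduced, $a_{m-2}\nleL b$. Thus the previous paragraph defines $\tilde u_2$, and we set $\tilde u=\tilde u_2$.

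In every case at most the last two entries of $u$ are deleted or changed, and those entries are left factors of $b$. Hence the mapping is finite-to-one. Finally, $u\neq\tilde u\in M$ occurs only when $m=1$ and $\tilde u=u_2$.
\end{proof}

The next lemma says that multiplying a trim word on the right cannot alter anything before its last entry.

\begin{lem}\label{prefix}
Let $u=a_0t\cdots ta_m$ be trim and let $w=c_0t\cdots tc_n$ be reduced. If $w\leR u$ in $M[t]$, then
\begin{equation}\label{eqprefix}
n\geq m,\qquad c_i=a_i\mbox{ for } i<m,\qquad c_m\leR a_m\mbox{ in }M.
\end{equation}
\end{lem}

\begin{proof}
Every right multiple of $u$ in the free product satisfies \eqref{eqprefix}. It is enough to show that the rules preserve this property. So, let $c_0t\cdots tc_n$ be any word satisfying it.

No rule can use only entries of index less than $m$, since $u$ is reduced. A rule that uses only entries of index greater than $m$ clearly preserves \eqref{eqprefix}. So does (R1) applied to $c_mtc_{m+1}$, because it replaces $c_m$ with a right multiple. Two possibilities remain, both with $m\geq 1$.

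Suppose that (R1) applies to $a_{m-1}tc_m$. Then $a_{m-1}\leL b$, and both $b$ and $a_m$ are left factors of $c_m$. Since $M$ is unambiguous, $a_m\leR b$ or $b\leR a_m$. The first is impossible because $u$ is reduced, and the second because $u$ is trim.

Suppose that (R2) uses $c_m$. Then $n>m$ and $b=c_m\leR a_m$. Since $u$ is trim, $a_m=1$, and the resulting word satisfies \eqref{eqprefix}.
\end{proof}

The definition of $M[t]$ is left-right symmetric, so the duals of these two lemmas hold as well.

\begin{prop}\label{step}
Let $M$ be a tame monoid and let $a\in M$. Then:
\begin{itemize}
\item[$(i)$] $M[t]$ is tame, and its quasi-orders $\leR$ and $\leL$ restrict to those of $M$.
\item[$(ii)$] Each factor of $a$ in $M[t]$ is $\mathscr J$-related in $M[t]$ to a factor of $a$ in $M$.
\item[$(iii)$] If $b$ is not a factor of $a$ in $M$, then $a$ has the same factors in $M[t]$ as in $M$.
\end{itemize}
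\end{prop}

\begin{proof}
$(i)$. By Lemma \ref{prefix}, the trim left factors of a reduced word $w=c_0t\cdots tc_n$ have the form $c_0t\cdots c_{m-1}tc$, with $m\leq n$ and $c$ a left factor of $c_m$ in $M$. There are finitely many such words, and any two are comparable for $\leR$. By Lemma \ref{trim}, the same is true of all left factors of $w$. The dual holds for right factors, and every factor is a right factor of a left factor. Hence $M[t]$ is tame. The second assertion is the case $m=n=0$ of Lemma \ref{prefix} and of its dual.

$(ii)$. Let $v$ be a right factor of a left factor $u$ of $a$. By Lemma \ref{prefix}, $\tilde u$ is a left factor $a_0$ of $a$ in $M$. If $u=a_0$, the dual lemmas show that $v$ is $\mathscr L$-related to a right factor of $a_0$ in $M$, and we are done.

Otherwise $u=a_0ta_1$ with $a_0\leL b\leR a_1$, so $b$ and $a_1$ are factors of $a$ in $M$. By the dual lemmas, $v$ is $\mathscr L$-related either to a right factor of $a_1$ in $M$, or to $cta_1$ for a right factor $c$ of $a_0$ in $M$. Only the second case needs attention. As in Lemma \ref{trim}, $cta_1\Rc ct$. The right factors $c$ and $b$ of $a_0$ are comparable. If $c\leL b$, then $ctb=c$ and $ct\Rc c$. If $b=dc$, then $t=td(ct)$ and $ct\Lc t\Jc b$. Thus $v\Jc c$ or $v\Jc b$.

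$(iii)$. The quotient mapping from $M$ to the Rees quotient $M/MbM$ extends to $M[t]$ by sending $t$ to $0$. The image of $a$ is not $0$. Hence $a=uvw$ in $M[t]$ forces $u,v,w\in M$.
\end{proof}

\section{The semigroup $\F(A)$ and its universal property}\label{sec4}

In this section we iterate the previous construction until all elements become regular. The resulting semigroup is in general too large to be weakly generated by $A$. However, its elements have finitely many inverses each, and this allows us to cut it down.

\begin{prop}\label{versal}
Every tame semigroup $A$ is a subsemigroup of a tame regular semigroup $U$ such that each homomorphism from $A$ into a regular semigroup extends to $U$. The quasi-orders $\leR$ and $\leL$ of $U$ restrict to those of $A$.
\end{prop}

\begin{proof}
Well-order $A^1$ and run through its elements. Adjoin an inverse, as in Section \ref{sec3}, to each element that is not regular when its turn comes, and take unions at limit stages. Repeat this with the monoid obtained, and so on, $\omega$ times. By Lemma \ref{reduced} we get a chain of monoids $(M_\al)_{\al\leq\lambda}$, continuous at limit ordinals, with $M_0=A^1$ and $M_\lambda$ regular. Each $M_{\al+1}$ is $M_\al[t_\al]$, where $t_\al$ is an inverse of a nonregular element $b_\al$ of $M_\al$.

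We prove by induction that every $M_\ga$ is tame. Proposition \ref{step}.$(i)$ deals with successors, so let $\ga$ be a limit ordinal. A union of a chain of unambiguous monoids is unambiguous. Let $a\in M_\al$ with $\al<\ga$, and let $\Phi$ be the finite set of factors of $a$ in $M_\al$. By Proposition \ref{step}.$(ii)$ and induction on $\beta$, each factor of $a$ in $M_\beta$ is $\mathscr J$-related in $M_\beta$ to a member of $\Phi$, for $\al\leq\beta<\ga$.

Suppose that $a$ has more factors in $M_{\beta+1}$ than in $M_\beta$. By Proposition \ref{step}.$(iii)$, $b_\beta$ is a factor of $a$ in $M_\beta$, so $b_\beta\Jc c$ for some $c\in\Phi$. Then $c$ is not regular in $M_\beta$ but is regular in $M_{\beta+1}$. This can happen for at most $|\Phi|$ ordinals $\beta$. No factor appears for the first time at a limit stage. Therefore $a$ has finitely many factors in $M_\ga$, and the induction is complete.

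Let $U$ be the subsemigroup of $M_\lambda$ generated by $A$ and the elements $t_\al$. It is an ideal of $M_\lambda$, so it is regular and tame. The statement about the quasi-orders follows from Proposition \ref{step}.$(i)$.

Finally, let $\phi:A\to S$ be a homomorphism with $S$ regular. Extend it to a monoid homomorphism $A^1\to S^1$, and then along the chain as follows. Each $b_\al$ differs from $1$, so it is a product of elements of $A$ and of earlier elements $t_\beta$. Thus $b_\al\phi\in S$, and we may send $t_\al$ to an inverse of $b_\al\phi$ in $S$. The resulting homomorphism maps $U$ into $S$.
\end{proof}

\begin{lem}\label{minimal}
Let $U$ be a regular semigroup in which every set $V(u)$ is finite, and let $A$ be a nonempty subset of $U$. Then:
\begin{itemize}
\item[$(i)$] Some regular subsemigroup of $U$ is weakly generated by $A$.
\item[$(ii)$] If $U$ is weakly generated by $A$, then every endomorphism of $U$ fixing the elements of $A$ is an automorphism.
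\end{itemize}
\end{lem}

\begin{proof}
$(i)$. Let $u$ belong to all members $U_i$ of a chain of regular subsemigroups containing $A$. The sets $V(u)\cap U_i$ form a chain of nonempty finite sets, so they have a common element. Hence $\bigcap U_i$ is regular, and Zorn's lemma gives a minimal regular subsemigroup containing $A$.

$(ii)$. Let $\theta$ be such an endomorphism. The elements fixed by some positive power of $\theta$ form a subsemigroup $P$ containing $A$. If $u\theta^j=u$, then $\theta^j$ maps the nonempty finite set $V(u)$ into itself, and so $V(u)\cap P\neq\emptyset$. Thus $P$ is regular and $P=U$. It follows that $\theta$ is bijective.
\end{proof}

We can now prove the first main result.

\begin{teor}\label{main}
Let $A$ be an unambiguous semigroup in which each element has finitely many factors. There is a regular semigroup $\F(A)$, containing $A$ as a subsemigroup and weakly generated by it, with the following properties:
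\begin{itemize}
\item[$(i)$] Every homomorphism $\phi$ from $A$ into a regular semigroup $S$ extends to $\F(A)$. If $S$ is weakly generated by $A\phi$, then every extension is onto. In particular, $\F(A)$ is weakly free over $A$.
\item[$(ii)$] $\F(A)$ is tame, and its quasi-orders $\leR$ and $\leL$ restrict to those of $A$.
\item[$(iii)$] Every weakly free regular semigroup over $A$ is $A$-isomorphic to $\F(A)$.
\end{itemize}
\end{teor}

\begin{proof}
Take $U$ as in Proposition \ref{versal}. The inverses of an element are among its factors, so Lemma \ref{minimal}.$(i)$ gives a regular subsemigroup $\F(A)$ of $U$ weakly generated by $A$. It inherits $(ii)$ and the extension property from $U$. The image of an extension of $\phi$ is a regular subsemigroup of $S$ containing $A\phi$, which completes the proof of $(i)$.

If $W$ is weakly free over $A$, there are surjective $A$-homomorphisms $\F(A)\to W\to\F(A)$. Their composite is injective by Lemma \ref{minimal}.$(ii)$. Hence the first one is an isomorphism.
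\end{proof}

\begin{cor}\label{products}
Let $(A_i)_{i\in I}$ be any nonempty family of tame semigroups. There is a regular semigroup $W$, weakly generated by disjoint copies of the $A_i$, such that every family of homomorphisms $\phi_i:A_i\to S$ into a regular semigroup has a common extension $W\to S$. This extension is onto if $S$ is weakly generated by $\bigcup A_i\phi_i$.
\end{cor}

\begin{proof}
It suffices to see that the semigroup free product of the $A_i$ is tame. Write an element as $a_1\cdots a_n$, with consecutive terms from different semigroups $A_i$. Its left factors are the elements $a_1\cdots a_{m-1}c$, where $m\leq n$ and $c$ is a left factor of $a_m$ in its own semigroup. They are finite in number and pairwise comparable, and the dual holds for right factors.
\end{proof}

Monogenic semigroups are tame, since any two powers of an element are comparable. If all $A_i$ are infinite monogenic, Corollary \ref{products} gives the existence theorems of \cite{LO23} and \cite{LO23b}. If all are trivial, it gives that of \cite{LO22}. More generally, each generator $x$ may be left free or be given its own relation $x^m=x^{m+r}$. Finite groups, finite completely simple semigroups and finite chains of idempotents are also tame, and may be included in the family in any number.

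Tameness is not necessary, since every regular semigroup is weakly free over itself. Some hypothesis on $A$ is needed, however, as Corollary \ref{noA} will show.

\section{The identities $\Sigma$ and the semigroups $S(Q)$}\label{sec5}

This section prepares the nonexistence results. To each set $Q$ on which a certain band acts we attach four regular semigroups with zero. The obstruction to weak freeness is already present in the first one, $N(Q)$, which needs infinitely many generators. The monoid $M(Q)$ needs only three. In $T(Q)$ the relations among those three become identities in two letters, and $S(Q)$ reduces the number of generators to one.

We fix $k=665$ and an infinite group $G$ of exponent $k$ generated by two elements $g_1$ and $g_2$. The free Burnside group of rank $2$ and exponent $665$ is such a group \cite{ad}.

\subsection{The monoids $N(Q)$ and $M(Q)$}

Let $L$ be the set of nonempty finite sequences of signs $+$ and $-$. For $v\in L$ and a finite or infinite sequence $q$ of signs, let $qv$ be the result of overwriting the first $|v|$ terms of $q$ with $v$ (so $qv=v$ if $q$ is shorter than $v$). This product turns $L$ into a band.

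An \emph{$L$-set} is a nonempty set with a right action of $L$. Examples are $L^1$, whose identity we regard as the empty sequence, and the sets $Q_+$ and $Q_-$ of infinite sequences that are eventually $+$ and eventually $-$, respectively. Note that $qL^1=Q_\pm$ for every $q\in Q_\pm$.

Let $Q$ be an $L$-set. The monoid $N(Q)$ consists of the submonoid $L^1$, a zero, and the symbols $[i,\lambda]$ with $i\in\{1,2\}$ and $\lambda\in Q\cup\{*\}$. For $v\in L$ and $q\in Q$ we set
$$[i,q][1,\lambda]=[i,*][2,\lambda]=[i,\lambda],\qquad v[1,\lambda]=[1,\lambda],\qquad [i,q]v=[i,qv],$$
and all remaining products are $0$. The symbols and $0$ form a completely $0$-simple semigroup. The band $L$ acts on it on both sides by commuting translations with $(sv)s'=s(vs')$, so the product is associative. Thus $N(Q)$ is regular, and each of its elements is idempotent or has square $0$.

Let $a=[1,*]$. The inverses of $a$ are the elements $[2,q]$ with $q\in Q$. The countable submonoid
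$$N_0=L^1\cup\{a,0\}$$
does not depend on $Q$.

Fix a surjection $g\mapsto c_g$ from $G$ onto $N_0$ with $c_1=1$. The monoid $M(Q)$ consists of $G$ and of the triples $(g,z,h)\in G\times N(Q)\times G$, all triples with $z=0$ being identified to a zero. The product of $G$ is extended by
$$(g,z,h)(g',z',h')=(g,zc_{hg'}z',h'),\qquad g'(g,z,h)h'=(g'g,z,hh')\,.$$
This monoid is regular, since $(h^{-1},z',g^{-1})$ is an inverse of $(g,z,h)$ if $z'\in V(z)$. As $(g,z,h)^j=(g,(zc_{hg})^{j-1}z,h)$, we have
\begin{equation}\label{period}
m^3=m^{3+k}\quad\mbox{ for all } m\in M(Q).
\end{equation}

Let $e=(1,1,1)$ and identify $z\in N(Q)$ with $(1,z,1)$. Then $N(Q)=eM(Q)e$, $(g,z,h)=gzh$ and $ege=c_g$. Hence $g_1$, $g_2$ and $e$ generate the submonoid $H=G\cup GN_0G$, which does not depend on $Q$.

\subsection{The identities $\Sigma$}

For an integer $\ell\geq4$, consider the following words in the letters $x$ and $y$:
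$$\al=x^\ell y^\ell,\quad \ga=xy^2,\quad B_1=\al^k(\al^k\ga)^k,\quad B_2=\al^{2k}(\al^k\ga)^k,\quad p=y^2B_1^5\al^{2k}x\,.$$
Let $n=|p|+1$. As $n$ is a linear function of $\ell$, we can fix $\ell$ so that $n\leq\ell^2$.

We call $B_1$ and $B_2$ \emph{blocks}. Let $\Omega$ be the set of all factors of products of blocks, including the empty word $\ep$. In a product of blocks, $yx$ occurs exactly at the junctions between the pieces $\al$ and $\ga$, and no two pieces $\ga$ are adjacent. None of $x^{\ell+1}$, $y^{\ell+1}$ and $xyx$ belongs to $\Omega$.

For a nonempty word $w$, let $w^l$ and $w^r$ be its prefix and its suffix of length $|w|-1$. Let $\Delta$ be the Rauzy graph of order $n$ of $\Omega$: its vertices are the words of $\Omega$ of length $n$, and each $w\in\Omega$ of length $n+1$ is an edge from $w^l$ to $w^r$. Any two words of $\Omega$ occur one after the other in some product of blocks, so $\Delta$ is strongly connected. A path in $\Delta$, possibly with no edges, \emph{spells} the word whose successive factors of length $n$ are its vertices.

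\begin{lem}\label{words}
\begin{itemize}
\item[$(i)$] If $v\neq\ep$, $v^\ell\in\Omega$ and $|v^\ell|<n$, then $v$ is a letter.
\item[$(ii)$] The word spelled by a path has the form $uBv$, where $B$ is a nonempty product of blocks, $u$ depends only on the first vertex, and $v$ depends only on the last vertex.
\item[$(iii)$] The edges $w$ of $\Delta$ can be given labels $\mu(w)\in\{1,g_1,g_2,e\}$, with $1$ occurring, so that for all vertices $u,v$ and all $h\in H$ some path from $u$ to $v$ has label $h$. Here the label of a path is the product of the labels of its edges.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$. If both letters occur in $v$, then $yx$ occurs at least three times in $v^\ell$. So $v^\ell$ contains $\al$, and hence $x^\ell$. This forces $|v|>\ell$ and $|v^\ell|>\ell^2\geq n$, a contradiction. Thus $v$ is a power of a letter, and it has length $1$ because $x^{\ell+1},y^{\ell+1}\notin\Omega$.

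$(ii)$. Call a position in a word a \emph{cut} if, within that word, it is immediately preceded by $y\ga$ and followed by $\al^{k+1}$. The cuts of a product of blocks are exactly the junctions between consecutive blocks. Since
$$n>5|B_1|\geq 2|B_2|+|y\ga\al^{k+1}|,$$
each vertex has at least two cuts, and its consecutive cuts enclose a block.

Let $w$ be spelled by a path. Any two consecutive cuts of $w$ are cuts of a single factor of length $n$: take the factor beginning four letters before the first of them or, if there is no room for it, the last factor. So they enclose a block. Also, the first cut of $w$ is the first cut of its first vertex, and dually. Now let $B$ be the part of $w$ between its first and last cuts.

$(iii)$. The words $xpy$, $xpx$, $ypy$ and $ypx$ occur in $B_1^7$, $B_1^6B_2$, $B_2B_1^5$ and $B_2B_1^4B_2$, respectively. They are all the edges leaving $\{xp,yp\}$, and also all the edges entering $\{px,py\}$. If we delete them, each of $px,py$ still reaches one of $xp,yp$, and each of $xp,yp$ is still reached from one of $px,py$. We can therefore write $\{xp,yp\}=\{u_1,u_2\}$ and $\{px,py\}=\{v_1,v_2\}$ so that there are paths $v_1\leadsto u_1$ and $v_2\leadsto u_2$ avoiding these four edges.

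Label $u_1\to v_1$ by $g_1$, $u_1\to v_2$ by $g_2$, $u_2\to v_2$ by $e$, and all other edges, including $u_2\to v_1$, by $1$. There are closed paths at $u_1$ with labels $g_1$, $g_2$ and $g_2e$. These elements generate the monoid $H$, because $G$ has finite exponent. The edge labeled $e$ can be bypassed by $u_2\to v_1\leadsto u_1\to v_2$. So there are paths from $u$ to $u_1$ and from $u_1$ to $v$ with labels in $G$, and inserting a suitable closed path between them gives the label $h$.
\end{proof}

We fix such a labeling. Let $\Sigma$ be the set of all identities $w\approx w'$, where $w$ and $w'$ are spelled by paths with the same first vertex, the same last vertex and the same label.

\subsection{The monoid $T(Q)$}

We define a category $C(Q)$ with zero morphisms by generators and relations, composing from left to right. Its objects are the words of $\Omega$ of length less than $n$ and one further object $\infty$. A word of length $n$, when used as an object, stands for $\infty$. The \emph{height} of a word is its length, and the height of $\infty$ is $n$.

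The generators are the elements of $M(Q)$, as loops at $\infty$, and the following \emph{ascending} arrows (on the left) and \emph{descending} arrows (on the right), for $w\in\Omega$:
$$\begin{array}{lll}
r_w:w^l\to w,\qquad & \bar s_w:w\to w^r\qquad & (1\leq|w|\leq n),\\[.1cm]
s_w:w^r\to w, & \bar r_w:w\to w^l & (1\leq|w|<n).
\end{array}$$
The relations are the multiplication table of $M(Q)$, with $1$ and $0$ as the identity and the zero morphism at $\infty$, together with
\begin{align}
\bar r_wr_w=\bar s_ws_w&=1_w && (w\in\Omega,\ 1\leq|w|<n),\label{c1}\\
\bar s_{w^l}\,r_{w^r}&=r_w\bar s_w && (w\in\Omega,\ 2\leq|w|\leq n),\label{c2}\\
\bar s_{w^l}\,r_{w^r}&=\mu(w) && (w\in\Omega,\ |w|=n+1).\label{c3}
\end{align}
Every other composite of a descending arrow followed by an ascending arrow is declared to be $0$. The relations \eqref{c1} and \eqref{c2} are modeled on the two kinds of uplifting of rivers in \cite{LO23}.

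Read from left to right, each relation shortens a path, or turns it into $0$, or moves an ascending arrow to the left of a descending one. So these rules terminate. Their only overlaps occur inside the table of $M(Q)$, and hence they are locally confluent. Each nonzero morphism has therefore a unique canonical form. This is an ascending path up to an object, its \emph{peak}, followed by a descending path, with a nonzero element of $M(Q)$ between them if the peak is $\infty$. No rule lowers the greatest height reached by a nonzero path. Thus the peak of a nonzero product is at least as high as the peak of each factor.

Let $T(Q)$ be the monoid of endomorphisms of $\ep$. By Lemma \ref{words}.$(iii)$, each vertex of $\Delta$ has an incoming and an outgoing edge with labels in $G$. Hence, by \eqref{c1} and \eqref{c3}, ascending arrows have left inverses and descending arrows have right inverses. Since $M(Q)$ is regular, the canonical form shows that $T(Q)$ is regular.

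For $w\in\Omega$ with $1\leq|w|\leq n$, let $\theta_w=r_w\bar s_w:w^l\to w^r$. We identify the letters $x$ and $y$ with the elements $\theta_x$ and $\theta_y$ of $T(Q)$.

\begin{lem}\label{unique}
If $1\leq|w|<n$, then $s_w\bar r_w$ is the only inverse $w^r\to w^l$ of $\theta_w$.
\end{lem}

\begin{proof}
It is an inverse by \eqref{c1}. Any inverse $z$ has a peak of height $|w|$, so $z=z_1z_2$ with $z_1$ an ascending arrow and $z_2$ a descending arrow. From $\theta_wz\theta_w=\theta_w$ and \eqref{c1} we get $(\bar s_wz_1)(z_2r_w)=1_w$. Neither bracket can be $0$ or have a peak higher than $w$. Hence $z_1=s_w$ and $z_2=\bar r_w$.
\end{proof}

Let $w$ be spelled by a path with label $h$. For $1\leq j\leq n$, let $u_j$ and $v_j$ be the prefix and the suffix of $w$ of length $j$. Let $\Theta_j$ be the product of the morphisms $\theta_v$ as $v$ runs over the successive factors of $w$ of length $j$. Then $\Theta_1$ is the value $w(x,y)$ of $w$ in $T(Q)$, and \eqref{c2} and \eqref{c3} give
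\begin{equation}\label{theta}
\Theta_j=r_{u_j}\Theta_{j+1}\bar s_{v_j}\quad(j<n),\qquad \Theta_n=r_{u_n}h\,\bar s_{v_n}\,.
\end{equation}
So the identities $\Sigma$ hold at the pair $(x,y)$. We show next that they hold at all other pairs.

\subsection{The identities hold in $T(Q)$}

Let $Z$ be the ideal of $T(Q)$ formed by $0$ and the elements with peak $\infty$. We call the other elements \emph{low}.

Assign to $\bar s_w$ the first letter of $w$, to $s_w$ the inverse of that letter in the free group on $\{x,y\}$, and to $r_w$ and $\bar r_w$ the empty word. The product of these along the canonical form of a low element $z$ is its \emph{trace} $\tr(z)$. The relations \eqref{c1} and \eqref{c2} preserve this product, so $\tr(zz')=\tr(z)\tr(z')$ whenever $zz'$ is low. The ascending part of $z$ contributes the inverse of a prefix of the peak, and the descending part contributes a prefix of the peak. Thus $\tr(z)$ is a factor of the peak or the inverse of one.

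\begin{lem}\label{powers}
Let $z\in T(Q)$.
\begin{itemize}
\item[$(i)$] If $z^2\in Z$, then $z^k$ is idempotent.
\item[$(ii)$] If $z^2$ is low, then $\tr(z)\in\Omega$. If also $\tr(z)=\ep$, then $z$ is idempotent.
\item[$(iii)$] If $z^\ell$ is low and $\tr(z)\neq\ep$, then $z\in\{x,y\}$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$. Write a nonzero element of $Z$ in canonical form as $umv$, with $m\in M(Q)$. Then $vu\in M(Q)$ and $(umv)^j=u(m\cdot vu)^{j-1}mv$. By \eqref{period}, $c^4=c^{4+k}$ for all $c\in Z$. Hence $z$ is periodic of index at most $8$. The subgroup formed by its high powers lies in $Z$, so its period divides $k$.

$(ii)$. Let $z=uv$, with $u$ ascending to the peak $w$ and $v$ descending from it. As $z^2=u(vu)v$ is low, only \eqref{c1} and \eqref{c2} are used in reducing $vu$. If we omit subscripts, these rules read $\bar rr\to1$, $\bar ss\to1$ and $\bar sr\to r\bar s$, while $\bar rs$ cannot occur. They give
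$$\begin{array}{ll}
\bar s\,(r^j\bar s^j)\,r\to r^{j+1}\bar s^{j+1},\qquad & \bar s\,(r^j\bar s^j)\,s\to r^j\bar s^j,\\[.1cm]
\bar r\,(r^j\bar s^j)\,r\to r^j\bar s^j, & \bar r\,(r^j\bar s^j)\,s\to r^{j-1}\bar s^{j-1}\quad(j\geq1).
\end{array}$$
The paths $u$ and $v$ have the same length. Reducing $vu$ from the middle outwards, we see that its canonical form has the shape $r^d\bar s^d$ for some $d\geq0$. The sum of the exponents in $\tr(z)$ is then $d$. So $\tr(z)$ is a factor of $w$ of length $d$. If $d=0$, then $vu=1_w$ and $z^2=z$.

$(iii)$. Keep the notation of $(ii)$. The word $\tr(z)^\ell$ is a factor of the peak of $z^\ell$. By Lemma \ref{words}.$(i)$, $\tr(z)$ is a letter, say $x$. Thus $d=1$ and $vu=\theta_{w'}$ for a word $w'$ having $w$ both as a prefix and as a suffix, with $|w'|=|w|+1$. Therefore $w=x^j$ and $w'=x^{j+1}$ for some $j\geq1$. By \eqref{c2}, the peak of $z^\ell=u\theta_{w'}^{\ell-1}v$ is $x^{j+\ell-1}$. As $x^{\ell+1}\notin\Omega$, we get $j=1$. The only element with peak $x$ and trace $x$ is $r_x\bar s_x=x$.
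\end{proof}

\begin{prop}\label{laws}
The monoid $T(Q)$ satisfies the identities $\Sigma$.
\end{prop}

\begin{proof}
Let $z_1,z_2\in T(Q)$ and write $\hat w=w(z_1,z_2)$ for each word $w$. By \eqref{theta} we may assume that $(z_1,z_2)\neq(x,y)$. By Lemma \ref{words}.$(ii)$, it suffices to prove that $\hat B_1$ and $\hat B_2$ are the same idempotent. This is certainly so if
\begin{equation}\label{idem}
\hat\al^k\mbox{ and }(\hat\al^k\hat\ga)^k\mbox{ are idempotents.}
\end{equation}
If $\hat\al^2\in Z$, then \eqref{idem} follows from Lemma \ref{powers}.$(i)$.

Assume that $\hat\al^2$ is low. Then $z_1^\ell$ and $z_2^\ell$ are low. By Lemma \ref{powers}.$(iii)$, each $z_i$ is $x$, or is $y$, or has empty trace. The word $\tr(\hat\al^2)=(\tr(z_1)^\ell\tr(z_2)^\ell)^2$ belongs to $\Omega$, so it contains neither $x^{\ell+1}$ nor $y^{\ell+1}$. Hence either both traces are empty or $(z_1,z_2)=(y,x)$.

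In the first case, every low product of $z_1$ and $z_2$ has empty trace. By Lemma \ref{powers}.$(i)$ and $(ii)$, the $k$-th power of every product of $z_1$ and $z_2$ is then idempotent, and \eqref{idem} holds. In the second case, both $\hat B_1$ and $\hat B_2$ have the factor
$$z_2z_1z_2=xyx=r_xr_{xy}(\bar s_{xy}r_{yx})\bar s_{yx}\bar s_x\,.$$
This is $0$ because $xyx\notin\Omega$, and so $\hat B_1=\hat B_2=0$.
\end{proof}

\subsection{The semigroup $S(Q)$}

Let $S(Q)$ be the set of triples $(i,z,j)$ with $i,j\in\{1,2\}$ and $z\in T(Q)$, all triples with $z=0$ being identified to a zero. Its product is
$$(i,z,j)(i',z',j')=(i,zp_{ji'}z',j'),\qquad p_{11}=p_{22}=1,\quad p_{21}=x,\quad p_{12}=y\,.$$
It is regular, since $(j,z',i)$ is an inverse of $(i,z,j)$ if $z'\in V(z)$. Let $\zeta=(1,1,2)$. The only factor of $1$ in $T(Q)$ is $1$, so $\zeta'=(2,1,1)$ is the only inverse of $\zeta$. Note that
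\begin{equation}\label{zeta}
\zeta\zeta'=(1,1,1),\qquad \zeta\zeta\zeta'=(1,x,1),\qquad \zeta\zeta'\zeta'=(1,y,1)\,.
\end{equation}

Let $\mathbf V$ be the class of all regular semigroups whose local submonoids satisfy $\Sigma$.

\begin{cor}\label{inV}
The class $\mathbf V$ is an e-variety, and it contains every $S(Q)$.
\end{cor}

\begin{proof}
Closure under direct products and regular subsemigroups is clear. By Lallement's lemma, each idempotent in a homomorphic image of a regular semigroup is the image of an idempotent. This gives closure under homomorphic images.

Let $f=(i,z,j)$ be an idempotent of $S(Q)$. The mapping $(i,u,j)\mapsto up_{ji}$ is a homomorphism from $fS(Q)f$ to $T(Q)$. It is injective because $u=up_{ji}z$. Now apply Proposition \ref{laws}.
\end{proof}

\section{An e-variety without weakly free objects}\label{sec6}

We prove in this section that $S(Q_+)$ and $S(Q_-)$ are weakly generated by $\zeta$, but that a member of $\mathbf V$ mapping onto both is never weakly generated by a common preimage of $\zeta$. The reason is that $L$ can make a sequence from $Q_+$ and a sequence from $Q_-$ agree at any given position, and can never make them disagree there again.

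\subsection{Liftings}

Let $K$ stand for any of $N$, $M$, $T$ and $S$. The canonical description of a nonzero element of $K(Q)$ involves at most one element of $Q$, through a symbol $[i,q]$. We call it the \emph{marker} of that element. A morphism of $L$-sets $Q\to Q'$ induces a homomorphism $K(Q)\to K(Q')$, which changes the markers and nothing else. For $q\in Q$, let $\chi_q:K(L^1)\to K(Q)$ be induced by $v\mapsto qv$.

Let $W$ be a regular semigroup with a family of homomorphisms $\pi_j:W\to K(Q_j)$. A \emph{lifting} of this family is a mapping $\si:K(L^1)\setminus\{0\}\to W$ such that:
\begin{itemize}
\item[$(a)$] $(zz')\si=(z\si)(z'\si)$ whenever $zz'\neq0$;
\item[$(b)$] for each $j$ there is $q_j\in Q_j$ such that $z\si\pi_j=z\chi_{q_j}$ for all $z\neq0$.
\end{itemize}

\begin{lem}\label{obstruction}
\begin{itemize}
\item[$(i)$] Let $Q\in\{Q_+,Q_-\}$. If the inclusion of a regular subsemigroup $W$ into $K(Q)$ has a lifting, then $W=K(Q)$.
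\item[$(ii)$] Let $\si$ be a lifting of a pair $\pi_\pm:W\to K(Q_\pm)$. Then $W$ has a proper regular subsemigroup containing $0\pi_+^{-1}$ and all elements $z\si$ such that $z$ has no marker.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$. Each $\chi_q$ is onto, because $qL^1=Q$. So $W$ contains all nonzero elements of $K(Q)$ by $(b)$. Since $a^2=0$, it contains $0$ too.

$(ii)$. Let $q_+$ and $q_-$ be given by $(b)$, and choose a position $m$ at which they differ. The sequences in $L$ of length at least $m$ form an $L$-subset $P$ of $L^1$. So $K(P)$ is a regular subsemigroup of $K(L^1)$, and it contains all elements with no marker. Let
$$W'=(K(P)\setminus\{0\})\si\;\cup\;0\pi_+^{-1}.$$
The set $0\pi_+^{-1}$ is an ideal of $W$, and by $(b)$ it contains $(z\si)(z'\si)$ whenever $zz'=0$. Together with $(a)$, this shows that $W'$ is a regular subsemigroup of $W$.

Let $z\in K(L^1)$ have the empty sequence as its marker, and suppose that $z\si\in W'$. As $z\si\pi_+\neq0$, we have $z\si=z'\si$ for some nonzero $z'\in K(P)$. Then $z\chi_{q_\pm}=z'\chi_{q_\pm}$. Hence $z'$ has a marker $v\in P$ with $q_+=q_+v$ and $q_-=q_-v$. But then $q_+$ and $q_-$ agree at position $m$, a contradiction. Thus $W'\neq W$.
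\end{proof}

We now construct liftings for $N$, $T$ and $S$, in this order.

\begin{lem}\label{liftN}
Let $W$ be regular, and let $\si:N_0\to W$ and $\pi_j:W\to N(Q_j)$ be homomorphisms such that each $\si\pi_j$ is the inclusion. Then the family $(\pi_j)$ has a lifting that agrees with $\si$ on $N_0\setminus\{0\}$.
\end{lem}

\begin{proof}
Choose an inverse $t$ of $a\si$ in $(1\si)W(1\si)$. Each $t\pi_j$ is an inverse of $a$, so $t\pi_j=[2,q_j]$ for some $q_j\in Q_j$. Put $b_1=d_*=a\si$, $b_2=1\si$, and $d_v=v\si$ for $v\in L^1$. Define
$$[i,\lambda]\si=b_i\,t\,d_\lambda\,.$$
This agrees with the given value at $a=[1,*]$, and $(b)$ is immediate. Condition $(a)$ follows from $t(a\si)t=t$ and from the equalities $d_vb_1=d_*b_2=a\si$ and $d_vd_{v'}=d_{vv'}$.
\end{proof}

\begin{cor}\label{noA}
There is no weakly free regular semigroup over $N_0$.
\end{cor}

\begin{proof}
By Lemmas \ref{liftN} and \ref{obstruction}.$(i)$, both $N(Q_+)$ and $N(Q_-)$ are weakly generated by $N_0$. By Lemmas \ref{liftN} and \ref{obstruction}.$(ii)$, a regular $N_0$-semigroup with $N_0$-homomorphisms to both is not weakly generated by $N_0$.
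\end{proof}

\begin{prop}\label{liftT}
Let $W$ be a regular monoid satisfying $\Sigma$, and let $\xi,\eta\in W$. Every family of monoid homomorphisms $\pi_j:W\to T(Q_j)$ with $\xi\pi_j=x$ and $\eta\pi_j=y$ has a lifting $\si$ with $1\si=1$, $x\si=\xi$ and $y\si=\eta$.
\end{prop}

\begin{proof}
We first represent the morphisms of $C(Q)$ inside $T(Q)$. Fix an edge $\kappa\to\nu$ of $\Delta$ with label $1$, so that $\kappa^r=\nu^l$ and $\bar s_\kappa r_\nu=1_\infty$. Let $\rho_\ep=\bar\rho_\ep=1_\ep$ and, for $1\leq|w|<n$,
$$\rho_w=\rho_{w^l}r_w,\quad \bar\rho_w=\bar r_w\bar\rho_{w^l},\qquad \rho_\infty=\rho_{\nu^l}r_\nu,\quad\bar\rho_\infty=\bar s_\kappa\bar\rho_{\kappa^r}\,.$$
Then $\bar\rho_v\rho_v=1_v$ for every object $v$. For $z:u\to v$, put $z^\flat=\rho_uz\bar\rho_v$. This operation preserves composites and fixes $T(Q)$. It maps the morphisms $u\to v$ bijectively onto $1_u^\flat\, T(Q)\,1_v^\flat$.

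We shall define $z\si\in W$ for each identity morphism and each nonzero generator $z$ of $C(L^1)$, so that the following hold:
\begin{itemize}
\item[$(1)$] $z\si=(1_u\si)(z\si)=(z\si)(1_v\si)$ if $z:u\to v$;
\item[$(2)$] the defining relations whose sides are not $0$ are preserved;
\item[$(3)$] $z\si\pi_j=z^\flat$, where a marker $v$ of $z$, if any, is replaced with $q_jv$ for a fixed $q_j\in Q_j$.
\end{itemize}
A path with nonzero value reaches its canonical form using only the relations in $(2)$. So $\si$ will extend to all nonzero morphisms, preserving nonzero products, and its restriction to $T(L^1)\setminus\{0\}$ will be a lifting.

\emph{Step 1: heights less than $n$.} Put $1_\ep\si=1$ and proceed by induction on $|w|$, for $w\in\Omega$ with $1\leq|w|\leq n$. Let $t_x=\xi$, $t_y=\eta$, and $t_w=(\bar s_{w^l}\si)(r_{w^r}\si)$ if $|w|\geq2$. Then
$$t_w\in(1_{w^l}\si)W(1_{w^r}\si)\quad\mbox{ and }\quad t_w\pi_j=\theta_w^\flat\,.$$
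If $|w|<n$, choose an inverse $t_w'$ of $t_w$ in $(1_{w^r}\si)W(1_{w^l}\si)$ and set
$$\bar s_w\si=t_w,\qquad s_w\si=t_w',\qquad r_w\si=\bar r_w\si=1_w\si=t_wt_w'\,.$$
Then $(1)$, \eqref{c1} and \eqref{c2} hold for $w$. Since $(r_w\si)(\bar s_w\si)=t_w$, we also get $x\si=\xi$ and $y\si=\eta$. By Lemma \ref{unique}, $t_w'\pi_j=(s_w\bar r_w)^\flat$. Condition $(3)$ follows, because
$$\theta_w^\flat=\bar s_w^{\,\flat},\qquad (s_w\bar r_w)^\flat=s_w^\flat,\qquad \bar s_w^{\,\flat}s_w^\flat=1_w^\flat=r_w^\flat=\bar r_w^{\,\flat}\,.$$

\emph{Step 2: the remaining arrows and the monoid $H$.} Let a path in $\Delta$ have vertices $w_1,\ldots,w_m$ and label $h$, and let it spell $w$. The first formula of \eqref{theta} holds in $W$, with $t_v$ in place of $\theta_v$ and with $\si$ applied to the arrows. By \eqref{c1}, the outer arrows in that formula can be canceled. Hence $t_{w_1}\cdots t_{w_m}$ is obtained by multiplying $w(\xi,\eta)$ on both sides by elements that depend only on $w_1$ and $w_m$. Since $W$ satisfies $\Sigma$, this product depends only on $w_1$, $h$ and $w_m$. We denote it by $\langle w_1,h,w_m\rangle$.

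By Lemma \ref{words}.$(iii)$, $\langle u,h,v\rangle$ is defined for all vertices $u,v$ and all $h\in H$. We have $\langle u,1,u\rangle=t_u$ and $\langle u,h,v\rangle\pi_j=(r_uh\bar s_v)^\flat$. If $f$ is an edge from $v$ to $u'$, then
$$\langle u,h,v\rangle\langle u',h',v'\rangle=\langle u,h\mu(f)h',v'\rangle\,.$$
For $h\in H$ and $w\in\Omega$ of length $n$, set
$$h\si=\langle\nu,h,\kappa\rangle,\qquad r_w\si=\langle w,1,\kappa\rangle,\qquad\bar s_w\si=\langle\nu,1,w\rangle\,.$$
By the preceding formulas, $\si$ is multiplicative on $H$, the relations \eqref{c3} and the remaining relations \eqref{c2} are preserved, and $(1)$ and $(3)$ hold.

\emph{Step 3: the other loops.} Each $\pi_j$ maps $(e\si)W(e\si)$ into $e^\flat T(Q_j)e^\flat$, which $\flat$ identifies with $eM(Q_j)e=N(Q_j)$. By Lemma \ref{liftN}, $\si$ extends from $N_0\setminus\{0\}$ to a lifting
$$N(L^1)\setminus\{0\}\to(e\si)W(e\si)\,,$$
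and this determines the elements $q_j$. Finally, set $(gzh)\si=(g\si)(z\si)(h\si)$ for $g,h\in G$ and $0\neq z\in N(L^1)$. This agrees with the values already defined and satisfies $(1)$ and $(3)$. It preserves the nonzero products of $M(L^1)$, because $(e\si)(g\si)(e\si)=c_g\si$ for all $g\in G$.
\end{proof}

\begin{prop}\label{liftS}
Let $W\in\mathbf V$ and $w\in W$. Every family of homomorphisms $\pi_j:W\to S(Q_j)$ with $w\pi_j=\zeta$ has a lifting $\tau$ with $\zeta\tau=w$.
\end{prop}

\begin{proof}
Let $w'\in V(w)$ and $f=ww'$. Then $w'\pi_j=\zeta'$. By \eqref{zeta}, $\pi_j$ induces a monoid homomorphism from $fWf$ to $\{(1,z,1)\,|\;z\in T(Q_j)\}\cong T(Q_j)$, which sends $\xi=wf$ to $x$ and $\eta=fw'$ to $y$. The regular monoid $fWf$ satisfies $\Sigma$. Let $\si$ be the lifting given by Proposition \ref{liftT}.

Put $b_1=d_1=f$, $b_2=w'$ and $d_2=w$, and define
$$(i,z,i')\tau=b_i\,(z\si)\,d_{i'}\,.$$
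Then $\zeta\tau=w$. Condition $(a)$ holds because $d_{i'}b_i=p_{i'i}\si$ for all $i$ and $i'$. Condition $(b)$ holds because $b_i\pi_j=(i,1,1)$ and $d_i\pi_j=(1,1,i)$.
\end{proof}

\subsection{The nonexistence theorem}

All that remains is to combine the last proposition with Lemma \ref{obstruction}.

\begin{teor}\label{main2}
The e-variety $\mathbf V$ has no weakly free object on any nonempty set $X$. More precisely, $\mathbf V$ has two members, each containing $X$ and weakly generated by it, such that no member of $\mathbf V$ weakly generated by $X$ maps to both by homomorphisms fixing $X$.
\end{teor}

\begin{proof}
The semigroups $S(Q_+)$ and $S(Q_-)$ belong to $\mathbf V$ by Corollary \ref{inV}, and so do their regular subsemigroups. By Proposition \ref{liftS} and Lemma \ref{obstruction}.$(i)$, both are weakly generated by $\zeta$.

Identify one element $x_0$ of $X$ with $\zeta$. Let $S_\pm$ be obtained from $S(Q_\pm)$ by adjoining the other elements of $X$ as idempotents, all other new products being $0$. The new local submonoids are isomorphic to $\{0,1\}\subseteq T(Q_\pm)$. So $S_\pm\in\mathbf V$, and $S_\pm$ is weakly generated by $X$. Sending the new idempotents to $0$ gives a homomorphism $S_\pm\to S(Q_\pm)$.

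Suppose that $W\in\mathbf V$ contains $X$ and has homomorphisms to $S_+$ and to $S_-$ fixing $X$. We obtain homomorphisms $\pi_\pm:W\to S(Q_\pm)$ that send $x_0$ to $\zeta$ and the rest of $X$ to $0$. By Proposition \ref{liftS}, this pair has a lifting $\tau$ with $\zeta\tau=x_0$. Since $\zeta$ has no marker, Lemma \ref{obstruction}.$(ii)$ gives a proper regular subsemigroup of $W$ containing $X$. Hence $W$ is not weakly generated by $X$.
\end{proof}

Two natural cases are not decided by Theorems \ref{main} and \ref{main2}. We do not know whether there is a weakly free regular semigroup over the free commutative semigroup of rank two, whose elements have finitely many factors but which is not unambiguous. Nor do we know whether every e-variety generated by a finite regular semigroup has weakly free objects.

\end{document}
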